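# Smooth finite covers over Z of the moduli stack of stable elliptic curves

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We prove that the moduli stack of stable elliptic curves has finite flat covers by schemes that are smooth over $\mathbf Z$, and that the degrees of these covers are exactly the positive multiples of $576$. More precisely, an elliptic surface over $\mathbf P^1_{\mathbf Z}$ of height $k\ge1$ with no additive fibre in any characteristic exists if and only if $24$ divides $k$. Every semistable elliptic curve over $\mathbf Q$ is a fibre of such a surface.

**MSC 2020**: 11G05, 11E08, 13P15, 14D23, 14G12, 14H10, 14J27.

**Key Words**: moduli of elliptic curves, integral models, semistable reduction, elliptic surfaces, resultants, strong approximation, and quadratic forms.

## 1. Introduction

This paper determines the *smooth finite covers over $\mathbf Z$* of the moduli stack $\overline{\mathcal M}:=\overline{\mathcal M}_{1,1}$ of stable elliptic curves, as far as their existence and their degrees are concerned. We first recall the setting. The stacks $\overline{\mathcal M}_{g,n}$ of stable curves are smooth and proper over $\mathbf Z$, and one would like to cover them, finitely and flatly, by smooth schemes. Looijenga constructed such covers of $\overline{\mathcal M}_g$ over $\mathbf C$ (see [13]). Pikaart–de Jong and Abramovich–Corti–Vistoli constructed them over rings in which a level is invertible (see [14] and [1]). Kresch and Vistoli proved that over a field they exist for every smooth, separated Deligne–Mumford quotient stack with quasi-projective coarse space (see [11, Thm. 2.1]).

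None of these constructions works over $\mathbf Z$ and, as far as we know, the existence question was open already for $\overline{\mathcal M}$. The modular curves of level $N$ that give covers over $\mathbf Z[\frac1N]$ extend to regular covers over $\mathbf Z$, but these extensions are not smooth at the primes that divide $N$ (see [7] and [10]). By theorems of Minkowski, Abrashkin, and Fontaine, the only connected, smooth, proper curve over $\mathbf Z$ is $\mathbf P^1_{\mathbf Z}$ (see [2], [8], and [3, Sect. 2]). Thus the question is whether there exists a non-constant family of elliptic curves over $\mathbf P^1_{\mathbf Z}$ whose fibres, in all characteristics, have at worst a node. The cuspidal cubics have codimension $2$ and $\mathbf P^1_{\mathbf Z}$ has dimension $2$, so a typical family has finitely many cuspidal fibres. They are measured by a resultant.

We regard a polynomial $F$ in $x$ of degree at most $d$ as a binary form of degree $d$, and we call the coefficient $f$ of $x^d$ its leading coefficient. Resultants are resultants of binary forms. Thus if $f\neq0$ and $F'$ is a form of degree $d'$, then $\operatorname{Res}(F,F')=f^{d'}\prod_{F(z)=0}F'(z)$.

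**1.1. Weierstrass families.** Let $k\ge1$. A *Weierstrass family of height $k$* over a ring $\Lambda$ is a quintuple $a=(a_1,a_2,a_3,a_4,a_6)$, where $a_i\in\Lambda[x]$ is a form of degree $ik$. It defines the family of cubics
$$Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6$$
over $\mathbf P^1_\Lambda$, whose Hodge bundle is $\mathcal O(k)$. The leading coefficients of the $a_i$ define the fibre at $\infty$. As in [16, Ch. III, Sect. 1], let
$$b_2:=a_1^2+4a_2,\qquad b_4:=a_1a_3+2a_4,\qquad b_6:=a_3^2+4a_6,$$
$$c_4:=b_2^2-24b_4,\qquad c_6:=-b_2^3+36b_2b_4-216b_6.$$
The discriminant $\Delta$ satisfies $1728\Delta=c_4^3-c_6^2$. A geometric fibre is cuspidal if and only if $c_4$ and $\Delta$ both vanish there. If no geometric fibre is cuspidal, then $a$ defines a morphism $\mathbf P^1_\Lambda\to\overline{\mathcal M}$. We call
$$R(a):=\operatorname{Res}(c_4,c_6)/1728^{2k}$$
the *cuspidal resultant*. A priori it is a polynomial with rational coefficients in the coefficients of $a$.

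Our first theorem lists the values of $R$ that are prime to $6$.

**1.2. Basic Theorem.** *For each $k\ge1$ the following three properties hold:*

**(a)** *The polynomial $R$ has integer coefficients. A Weierstrass family of height $k$ over a field has a cuspidal geometric fibre if and only if $R$ vanishes on it.*

**(b)** *Let $a$ be a Weierstrass family of height $k$ over $\mathbf Z$ such that $\rho:=R(a)$ is prime to $6$. Then*
$$\rho\equiv5^k\pmod{32}\qquad\text{and}\qquad\rho\equiv\pm4^k\pmod 9.\tag{1}$$

**(c)** *Let $\rho$ be an integer that satisfies (1). Let $e=(e_1,e_2,e_3,e_4,e_6)\in\mathbf Z^5$ be a Weierstrass equation such that $c_4(e)$ and $\Delta(e)$ are relatively prime; if $k=1$, we assume that $e_1$ is odd. Then there exists a Weierstrass family $a$ of height $k$ over $\mathbf Z$ whose fibre at $\infty$ is $e$ and for which $R(a)=\rho$.*

In (c) one can always take for $e$ the nodal cubic $(1,0,0,0,0)$. Here are three examples of height $1$. The family $(1-x,-x,-x,0,0)$ over $X_1(5)$ has $R=5$, the family $(x,1,1,0,0)$ has $R=229$, and the family $(x,0,1,1,0)$ has $R=-4091$.

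By (a), a family over $\mathbf Z$ has no cuspidal fibres if and only if $R=\pm1$. The congruence modulo $32$ then forces $8\mid k$ and the congruence modulo $9$ forces $3\mid k$. Part (c) says that there is no other obstruction. This leads to the following theorem, in which $\omega$ denotes the Hodge bundle on $\overline{\mathcal M}$.

**1.3. Main Theorem.** *The following three properties hold:*

**(a)** *For $k\ge1$, there exists a morphism $f:\mathbf P^1_{\mathbf Z}\to\overline{\mathcal M}$ with $f^*\omega\simeq\mathcal O(k)$ if and only if $24$ divides $k$.*

**(b)** *If $24$ divides $k$ and $E$ is a semistable elliptic curve over $\mathbf Q$, then $f$ can be chosen such that $f(\infty)=E$.*

**(c)** *There exist non-empty schemes that are finite and flat over $\overline{\mathcal M}$ and smooth over $\mathbf Z$. Their degrees over $\overline{\mathcal M}$ are exactly the positive multiples of $576$.*

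In particular, every Weierstrass model over $\mathbf P^1_{\mathbf Z}$ of height $1$ or $2$ (the cases of rational and of K3 surfaces) has an additive fibre in some characteristic. The first surfaces without additive fibres have $288$ singular fibres, counted with multiplicity. They are obtained by approximation and we do not write one down. We do not treat curves of higher genus.

Section 2 establishes congruences for $R$ at $3$ and at $2$. Section 3 proves an approximation result for pairs of polynomials with a given resultant. These are combined in Section 4 to prove the Basic Theorem. Section 5 deduces the Main Theorem and shows that the surfaces it provides are Zariski dense in their moduli space.

## 2. Congruences for the cuspidal resultant

Let $\mathcal P$ be the polynomial ring over $\mathbf Z$ in the coefficients of a Weierstrass family of height $k$, and let $\mathcal P_p:=\mathcal P\otimes\mathbf Z_p$. We have $R\in\mathcal P[\frac16]$. Let
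$$D_2:=\operatorname{Res}(a_1,a_3)\in\mathcal P\qquad\text{and}\qquad D_3:=\operatorname{Res}(b_2,b_4)\in\mathcal P.$$
Let $W$ be the ring of Witt vectors of an algebraic closure of $\mathbf F_p$, where $p$ is the prime under discussion.

**2.1. Lemma.** *Let $G\in\mathcal P_p[\frac1p]$. If $G$ takes values in $W$ at all $W$-valued points whose reductions lie in a fixed non-empty open subset of $\operatorname{Spec}\mathcal P/p\mathcal P$, then $G\in\mathcal P_p$.*

*Proof:* Otherwise there exists $j\ge1$ such that $p^jG$ is integral and has non-zero reduction. This reduction vanishes on a dense open subset, which is impossible. $\square$

**2.2. Proposition.** *We have $R-4^kD_3^3\in9\mathcal P_3$.*

*Proof:* By Lemma 2.1 it suffices to check the congruence for a family over $W$ for which $D_3$ and the leading coefficient of $b_2$ are units. Then $c_4$ has a unit leading coefficient, so its roots are integral over $W$. Let $z$ be one of them. As $b_2(z)^2=24b_4(z)$, the element $b_2(z)$ is not a unit. As $D_3$ is a unit, $b_4(z)$ is a unit. Thus $b_2(z)$ has $3$-adic valuation $\frac12$. At $z$ we have
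$$c_6=12\,b_2b_4\Bigl(1-\frac{18b_6}{b_2b_4}\Bigr),$$
and the fraction has valuation at least $\frac32$. The product of the last factors over all $z$ belongs to $W[\frac13]$, and therefore it belongs to $1+9W$. Moreover
$$\operatorname{Res}(c_4,b_2)=\operatorname{Res}(-24b_4,b_2)=24^{2k}D_3,\qquad\operatorname{Res}(c_4,b_4)=\operatorname{Res}(b_2^2,b_4)=D_3^2.$$
As $12^{4k}24^{2k}=4^k\cdot1728^{2k}$, we get $R\in4^kD_3^3(1+9W)$. $\square$

**2.3. Supersingular points in characteristic 2.** Let $p=2$. We fix a family $a$ over $W$, with leading coefficients $e_i$, that satisfies the following non-empty open condition on its reduction:

$(\natural)$ Both $e_1$ and $D_2$ are units, and $a_1$ is separable modulo $2$.

The polynomial $a_1$ has $k$ roots in $W$, which are distinct modulo $2$. As $c_4\equiv a_1^4\pmod 8$, the residue disc of each root $z$ contains exactly four roots of $c_4$, counted with multiplicity. Let $N_z$ be the product of the values of $c_6$ at these four roots. Then
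$$\operatorname{Res}(c_4,c_6)=c_4(e)^{6k}\prod_zN_z.\tag{2}$$

We fix $z$ and use $y:=a_1$ as a coordinate, so that $W[[x-z]]=W[[y]]$. We write $a_i=\sum_ja_{i,j}y^j$, $\alpha:=a_{3,0}$, and $\beta:=a_{3,1}$. The element $\alpha=a_3(z)$ is a unit, and $\Delta\equiv\alpha^4$ modulo $(2,y)$. Thus $a$ defines an elliptic curve over the strictly henselian ring $W[[y]]$, and this curve has a point $(r,t)$ of order $3$ with $r,t\in W[[y]]$. Let $s\in W[[y]]$ be the slope of the tangent at this point.

The change of coordinates given by $(r,s,t)$ preserves $c_4$ and $c_6$, and it brings the equation to the form $Y^2+\eta XY+gY=X^3$. By the formulas of [16, Ch. III, Sect. 1] we have
$$\eta=y+2s,\qquad g=a_3+ry+2t,$$
as well as
$$\begin{aligned}
0&=a_2-sy+3r-s^2,\\
0&=a_4-sa_3+2ra_2-(t+rs)y+3r^2-2st,\\
0&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rty.
\end{aligned}\tag{3}$$
Let $r_j$, $s_j$, and $t_j$ be the coefficients of $y^j$ in $r$, $s$, and $t$. Let
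$$\sigma:=\bigl(s_0(\beta+r_0)+t_0\bigr)/\alpha\in W.$$

**2.3.1. Lemma.** *We have*
$$\frac{N_z}{-27\cdot1728^2\,\alpha^8}\equiv1+16(\sigma+\sigma^2+r_2+a_{3,3})\pmod{32W}.$$

*Proof:* We have $W[[y]]=W[[\eta]]$, and we write $g=\sum_jg_j\eta^j$. The zero of $\eta$ is congruent to $2s_0$ modulo $4$, and $\eta\equiv y\pmod2$. Therefore
$$g_0\equiv\alpha(1+2\sigma)\pmod4,\qquad g_3\equiv a_{3,3}+r_2\pmod2.$$

In the new coordinates we have $c_4=\eta(\eta^3-24g)$ and $c_6=-\eta^6+36\eta^3g-216g^2$. Thus $c_6=-216g_0^2$ at $\eta=0$, and $c_6=72g^2$ at each of the three roots $\eta_1,\eta_2,\eta_3$ of $\eta^3-24g$.

By the Weierstrass preparation theorem, $\eta^3-24g=U(\eta)\prod_i(\eta-\eta_i)$ with $U$ a unit. By uniqueness, the two factors are congruent modulo $8$ to $1$ and to $\eta^3$. Comparing the coefficients of $\eta^3$ modulo $64$ and comparing the constant terms, we get
$$U(0)\equiv1-24g_3\pmod{64},\qquad\eta_1\eta_2\eta_3=24g_0/U(0).$$
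As $g(\eta_i)=\eta_i^3/24$, we have $\prod_ig(\eta_i)=(g_0/U(0))^3$. Hence
$$N_z=-216\cdot72^3\,g_0^8\,U(0)^{-6}=-27\cdot1728^2\,g_0^8\,U(0)^{-6}.$$
Modulo $32$ we have $g_0^8\equiv\alpha^8(1+16(\sigma+\sigma^2))$ and $U(0)^{-6}\equiv1+16g_3$. The lemma follows. $\square$

**2.3.2. Lemma.** *Let $h_z:=a_{4,1}/\alpha$. Then $\sigma+\sigma^2+r_2\equiv h_z+h_z^2+a_{2,2}\pmod{2W}$.*

*Proof:* All identities in this proof are modulo $2$. At $y=0$ the equations (3) become
$$s_0^2=r_0+a_{2,0},\qquad\alpha s_0=r_0^2+a_{4,0},\qquad t_0^2+\alpha t_0=r_0^3+a_{2,0}r_0^2+a_{4,0}r_0+a_{6,0}.$$
We substitute these into $\alpha^2(\sigma+\sigma^2)=\alpha s_0(\beta+r_0)+s_0^2(\beta^2+r_0^2)+t_0^2+\alpha t_0$ and obtain
$$\alpha^2(\sigma+\sigma^2)=r_0^3+\beta r_0^2+\beta^2r_0+\beta a_{4,0}+\beta^2a_{2,0}+a_{6,0}.\tag{4}$$

The series $r$ is a root of the $3$-division polynomial. Modulo $2$ this says that
$$r^4+y^2r^3+ya_3r^2+a_3^2r+y^2a_6+ya_3a_4+a_2a_3^2+a_4^2=0.$$
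The coefficient of $y^2$ on the left hand side is the sum of the right hand side of (4) and of
$$\alpha^2r_2+\alpha a_{4,1}+\alpha^2a_{2,2}+a_{4,1}^2.$$
Dividing by $\alpha^2$ we get the lemma. $\square$

**2.4. Proposition.** *The following two properties hold:*

**(a)** *we have $R-(-27)^kD_2^8\in16\mathcal P_2$;*

**(b)** *if $a$ is a Weierstrass family of height $k$ over $\mathbf Z_2$ for which $D_2$ is a unit, then $R(a)\equiv5^k\pmod{32}$.*

*Proof:* We first consider a family over $W$ that satisfies $(\natural)$. For $i\in\{2,3\}$, the differential $a_i\,da_1/a_1^{i+1}$ has residue $a_{i,i}$ at each root $z$ of $a_1$, and it has residue $-ke_i/e_1^i$ at $\infty$. Thus
$$\sum_z(a_{2,2}+a_{3,3})=k\kappa,\qquad\text{where }\kappa:=e_2/e_1^2+e_3/e_1^3.$$
On the other hand $c_4(e)\equiv e_1^4(1+8\kappa)\pmod{16}$, and therefore
$$c_4(e)^{6k}\equiv e_1^{24k}(1+16k\kappa)\pmod{32}.$$
We insert this and Lemmas 2.3.1 and 2.3.2 into (2). The two terms $16k\kappa$ cancel modulo $32$. As $D_2=e_1^{3k}\prod_za_3(z)$, we get
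$$R\equiv(-27)^kD_2^8\bigl(1+16(h+h^2)\bigr)\pmod{32W},\tag{5}$$
where
$$h:=\sum_zh_z=\sum_{a_1(z)=0}\frac{a_4'(z)}{a_1'(z)\,a_3(z)}$$
and the primes denote derivatives with respect to $x$. By (5) and Lemma 2.1, the polynomial $G:=(R-(-27)^kD_2^8)/16$ belongs to $\mathcal P_2$. Thus (a) holds.

The formula for $h$ is symmetric in the roots of $a_1$, so it defines an element $\bar h$ of the field of fractions of $\mathcal P/2\mathcal P$. By (5), the identity $\bar h^2+\bar h=G/D_2^8$ holds in this field. Thus $\bar h$ is integral over the normal ring $(\mathcal P/2\mathcal P)[1/D_2]$, and therefore it belongs to this ring. As $\bar h^2+\bar h$ vanishes at every $\mathbf F_2$-valued point, $G(a)$ is even for every $a$ as in (b). We conclude that $R(a)\equiv(-27)^kD_2(a)^8\pmod{32}$. As $-27\equiv5\pmod{32}$ and the eighth power of a unit of $\mathbf Z_2$ is $1$ modulo $32$, (b) holds. $\square$

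## 3. Pairs of polynomials with a given resultant

Let $m$ be a positive multiple of $4$. We identify $\mathbf A^{2m}$ with the space of pairs $(A,B)$ of polynomials, where $A$ is monic of degree $m$ and $\deg B<m$. Let $N(A,B):=\prod_{A(z)=0}B(z)$. For $c\in\mathbf Q^\times$, let $\mathcal U\subset\mathbf A^{2m}_{\mathbf Q}$ be the hypersurface $N(A,B)=c$. For a finite set $S$ of primes, let $\mathbf Z_S:=\mathbf Z[\frac1p:p\in S]$, and let $\mathcal U(\mathbf Z_S)$ be the set of points of $\mathcal U$ with coordinates in $\mathbf Z_S$. This section proves:

**3.1. Proposition.** *The variety $\mathcal U$ is smooth and geometrically irreducible. If $c\in\mathbf Z_S$, then $\mathcal U(\mathbf Z_S)$ is dense in $\prod_{p\in S}\mathcal U(\mathbf Q_p)$.*

The continued fraction coordinates of Subsection 3.2, and the reduction to degree $2$ by chain equivalence in Lemma 3.4, follow Cazanave's classification of rational functions up to naive homotopy (see [4, Sect. 3]). We need homotopies that depend algebraically on their starting points, that is, sprays in the sense of Gromov [9]. The formula in Subsection 3.3 (ii) is an explicit version of Danielewski's comparison of the cylinders over two affine surfaces (see [5]).

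**3.2. Continued fractions.** For $u\ne0$ let
$$J(u,v):=\begin{pmatrix}x-v&-1/u\\u&0\end{pmatrix}.$$
If $(A',B')$ is a pair of degree $n-1$, then $J(u,v)$ takes the column $(A',B')$ to the pair
$$(A,B)=\bigl((x-v)A'-B'/u,\ uA'\bigr)$$
of degree $n$. By Euclidean division, $(u,v,A',B')\mapsto(A,B)$ is an isomorphism onto the open subset of $\mathbf A^{2n}$ on which $B$ has degree exactly $n-1$. We also have
$$N(A,B)=u^n\prod_{A'(z)=0}A(z)=(-1)^{n-1}u\,N(A',B').$$

By induction, the first column of $J(u_1,v_1)\cdots J(u_m,v_m)$ defines an open embedding $(\mathbf G_m\times\mathbf A^1)^m\hookrightarrow\mathbf A^{2m}_{\mathbf Q}$. Its image is affine, so it is the complement of a hypersurface $H=0$. As $4$ divides $m$, on this image we have $N(A,B)=u_1\cdots u_m$. Thus the open subvariety $\mathcal U^0$ of $\mathcal U$ on which $H\neq0$ has coordinates $(u_i,v_i)$ subject to the single relation $u_1\cdots u_m=c$. In particular, $\mathcal U^0$ is geometrically irreducible.

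The function $N$ is homogeneous of degree $m$ in $B$. Hence $\mathcal U$ is smooth, and the rescalings of $B$ sweep out a dense subset of $\mathbf A^{2m}$ from each geometric component of $\mathcal U$. The set $H\ne0$ is stable under these rescalings, which multiply all the $u_i$ by the same scalar. Thus $\mathcal U^0$ is dense in $\mathcal U$. This proves the first sentence of Proposition 3.1. It also shows that $\mathcal U^0(\mathbf Q_p)$ is dense in $\mathcal U(\mathbf Q_p)$.

To a point $\xi\in\mathcal U^0(\mathbf Q_p)$ we attach the quadratic form $q(\xi):=\langle u_1,\dots,u_m\rangle$, of determinant $c$.

**3.3. Moves.** We define two kinds of morphisms $\Phi:\mathcal U^0\times\mathbf A^1\to\mathcal U$ over $\mathbf Q$ that satisfy $\Phi(\xi,0)=\xi$. We call them *moves*. Let $\lambda$ be the coordinate on $\mathbf A^1$.

**(i)** For $1\le i\le m$, we replace $v_i$ by $v_i+\lambda$.

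**(ii)** For $1\le i<m$, we write $u_i=u$, $u_{i+1}=\delta/u$, $v_i=v+w/u$, and $v_{i+1}=v-w/u$. Then
$$J(u_i,v_i)J(u_{i+1},v_{i+1})=\begin{pmatrix}(x-v)^2-(w^2+\delta)/u^2&\bigl(w-u(x-v)\bigr)/\delta\\ u(x-v)+w&-u^2/\delta\end{pmatrix}.\tag{6}$$
In the ring $\mathcal O(\mathcal U^0)[\lambda]$ let
$$\nu:=(1+w\lambda)^2+\delta\lambda^2,\qquad\theta:=w+(w^2+\delta)\lambda,\qquad\zeta:=\theta^2+\delta=(w^2+\delta)\nu.$$
We keep $v$ and $\delta$, and in (6) we replace $u$ and $w$ by
$$\tilde u:=u\nu\qquad\text{and}\qquad\tilde w:=\theta+\frac{\zeta\,(\theta-w\nu)}{2\delta}.$$
At $\lambda=0$ we have $(\tilde u,\tilde w)=(u,w)$. Modulo $\nu^2$ we have
$$\tilde w^2+\delta\equiv\zeta+\theta^2\zeta/\delta=\zeta^2/\delta\equiv0.$$
Thus the entries of the new matrix (6) are polynomials in $\lambda$. We insert this matrix into the product of the $m$ factors and take the first column.

Where $\nu\ne0$, the result is a point of $\mathcal U^0$ in which $(u_i,u_{i+1})$ has become $(u_i\nu,u_{i+1}/\nu)$ and the other $u_j$ are unchanged. As $\mathcal U$ is closed, the result lies in $\mathcal U$ for all $\lambda$.

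**3.4. Lemma.** *Let $\xi,\xi'\in\mathcal U^0(\mathbf Q_p)$ be such that $q(\xi)$ and $q(\xi')$ are isometric. Then a finite sequence of moves, with parameters in $\mathbf Q_p$ and with all intermediate points in $\mathcal U^0(\mathbf Q_p)$, takes $\xi$ to $\xi'$.*

*Proof:* Moves of type (i) change the $v_i$ at will, so only the $u_i$ matter. In a move of type (ii) we can therefore choose both $w$ and $\lambda$. Thus $\nu$ can be any non-zero element $X^2+\delta Y^2$ with $Y\ne0$. The condition $Y\neq0$ is no restriction, as a smooth conic with a rational point over $\mathbf Q_p$ has infinitely many. Hence we can replace $u_i$ by any non-zero value of the form $\langle u_i,u_{i+1}\rangle$, keeping $u_iu_{i+1}$ fixed.

In particular we can interchange $u_i$ and $u_{i+1}$, so the same operation is available for every pair of indices. Witt's chain equivalence theorem says that two isometric diagonal forms are joined by steps, each of which changes at most two entries and preserves the isometry class of the binary form that they span (see [12, Ch. I, Thm. 5.2]). Our operations reproduce each such step up to squares. Thus we can assume that all the quotients $u_i'/u_i$ are squares.

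Finally, we can multiply $u_i$ by a square while dividing $u_m$ by the same square. Doing this for all $i<m$, we get $u_i=u_i'$ for $i<m$. Then $u_m=u_m'$, as both products are $c$. $\square$

**3.5. Lemma.** *Let $\mathcal C$ be the closure of $\mathcal U(\mathbf Z_S)$ in $\prod_{p\in S}\mathcal U(\mathbf Q_p)$. Let $(\xi_p)\in\mathcal C$ be such that all $\xi_p$ lie in $\mathcal U^0$. Then for each move $\Phi$ and all $\lambda_p\in\mathbf Q_p$, we have $(\Phi(\xi_p,\lambda_p))\in\mathcal C$.*

*Proof:* We use Gromov's localization argument, cf. [9, 3.5.B]. Each coordinate of $\Phi(\xi,\lambda)-\xi$ belongs to $\lambda\,\mathcal O(\mathcal U)[1/H][\lambda]$. Thus for suitable positive integers $M$ and $n$, the map
$$\tilde\Phi(\xi,\lambda):=\Phi\bigl(\xi,MH(\xi)^n\lambda\bigr)$$
extends to a morphism $\mathcal U\times\mathbf A^1\to\mathcal U$ given by polynomials with integer coefficients. It takes $\mathcal U(\mathbf Z_S)\times\mathbf Z_S$ into $\mathcal U(\mathbf Z_S)$. As $\mathbf Z_S$ is dense in $\prod_{p\in S}\mathbf Q_p$, it takes $\mathcal C\times\prod_{p\in S}\mathbf Q_p$ into $\mathcal C$. As $H(\xi_p)\ne0$, the lemma follows. $\square$

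**3.6. End of the proof of Proposition 3.1.** It suffices to approximate a point $(\xi_p)\in\prod_{p\in S}\mathcal U^0(\mathbf Q_p)$. For non-zero integers $\alpha$ and $\beta$, let $\xi(\alpha,\beta)\in\mathcal U^0(\mathbf Q)$ be the point with all $v_i=0$ and with
$$(u_1,\dots,u_m)=\bigl(-\alpha,\,-\beta,\,\alpha\beta,\,1,\dots,1,\,c/(\alpha\beta)^2\bigr).$$
The Hasse invariant $\prod_{i<j}(u_i,u_j)_p$ of its quadratic form is $(-1,-1)_p(\alpha,\beta)_p$.

Quadratic forms over $\mathbf Q_p$ of given rank and determinant are classified by the Hasse invariant (see [15, Ch. IV, Thm. 7]). Every finite set of primes is the set of finite places at which some quaternion algebra over $\mathbf Q$ ramifies, since the real place can correct the parity. Thus we can choose $\alpha$ and $\beta$ such that:

**(i)** for $p\in S$, the forms $q(\xi(\alpha,\beta))$ and $q(\xi_p)$ are isometric over $\mathbf Q_p$;

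**(ii)** for all primes $p\notin S$, we have $(\alpha,\beta)_p=1$.

Let $S'$ be the union of $S$ and of the set of prime divisors of $\alpha\beta$. The first column of $J(u_m,v_m)$ does not involve $1/u_m$. Hence $\xi(\alpha,\beta)\in\mathcal U(\mathbf Z_{S'})$ and $\xi(1,1)\in\mathcal U(\mathbf Z_S)$. For $p\in S'\setminus S$, let $\xi_p:=\xi(1,1)$. Due to (ii), property (i) now holds for all $p\in S'$.

We apply Lemmas 3.4 and 3.5 to $S'$, treating one prime at a time and taking the parameter $0$ at the other primes. We get that $(\xi_p)_{p\in S'}$ is a limit of points of $\mathcal U(\mathbf Z_{S'})$. Those that are close enough to it are integral at the primes of $S'\setminus S$, and so they belong to $\mathcal U(\mathbf Z_S)$. $\square$

## 4. Proof of the Basic Theorem

We keep the notation $\mathcal P$, $D_2$, and $D_3$ of Section 2. Subsection 4.1 proves (a) and (b). For (c), we solve the equation $R(a)=\rho$ over each $\mathbf Z_p$ in Lemma 4.2, and we pass to $\mathbf Z$ in Subsection 4.3.

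**4.1. Proof of (a) and (b).** By Propositions 2.2 and 2.4 (a), the polynomial $R\in\mathcal P[\frac16]$ is integral at $3$ and at $2$. Thus $R\in\mathcal P$. For the second sentence of (a) there are three cases.

**(i)** In characteristic $2$ we have $c_4=a_1^4$, and $\Delta=a_3^4$ wherever $a_1=0$. Thus the cuspidal fibres are the common zeros of $a_1$ and $a_3$, and we have $R=D_2^8$.

**(ii)** In characteristic $3$ we have $c_4=b_2^2$, and $\Delta=b_4^3$ wherever $b_2=0$. Thus the cuspidal fibres are the common zeros of $b_2$ and $b_4$, and we have $R=D_3^3$.

**(iii)** In all other characteristics, the cuspidal fibres are the common zeros of $c_4$ and $c_6$.

This proves (a). If $R(a)$ is prime to $6$, then $D_2(a)$ is odd and $D_3(a)$ is prime to $3$. As $D_3(a)^3\equiv\pm1\pmod9$, part (b) follows from Propositions 2.4 (b) and 2.2.

From now on $\rho$ and $e$ are as in Theorem 1.2 (c).

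**4.2. Lemma.** *For every prime $p$ there exists a Weierstrass family $a^{(p)}$ of height $k$ over $\mathbf Z_p$ whose fibre at $\infty$ is $e$ and for which $R(a^{(p)})=\rho$.*

*Proof:* We will prescribe the pair of forms $(a_1,a_3)$ if $p=2$, the pair $(b_2,b_4)$ if $p=3$, and the pair $(c_4,c_6)$ if $p\ge5$. If $p=3$ we solve for $a_2$ and $a_4$, and if $p\ge5$ we solve for $a_4$ and $a_6$. In each case we take the three remaining $a_i$ to be $e_ix^{ik}$.

The leading coefficients of the two forms are determined by $e$. As $e$ is not cuspidal modulo $p$, at least one of them is a unit, cf. (i) to (iii) above. We denote this one by $f$ and the other one by $f'$, and we denote the corresponding degrees by $d$ and $d'$. By our assumption in the case $k=1$, we can arrange that $d'\ge2$. For $w\in\mathbf Z_p$ and a unit $\mu$, we take the two forms to be
$$f\,x^{d-1}(x-1)\qquad\text{and}\qquad f'x^{d'-1}(x-1)+1+(\mu w-1)x.$$
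Their resultant, in either order, is $\pm f^{d'}\mu w$. We choose $\mu$ such that the resultant of the prescribed pair is $w$. Let $R(w)\in\mathbf Z_p[w]$ be the cuspidal resultant of the resulting family.

If $p\ge5$, we take $w=1728^{2k}\rho$.

If $p=3$, then $R(w)\in4^kw^3+9\mathbf Z_3[w]$, cf. Proposition 2.2. By (1) there exists $\epsilon\in\{\pm1\}$ such that $R(\epsilon)\equiv\rho\pmod9$. The polynomial $\bigl(R(\epsilon(1+3T))-R(\epsilon)\bigr)/9$ belongs to $\mathbf Z_3[T]$ and is congruent to $\epsilon T$ modulo $3$. By Hensel's lemma it takes every value in $\mathbf Z_3$. Thus $R(w)$ takes the value $\rho$.

If $p=2$, then $R(w)\in(-27)^kw^8+16\mathbf Z_2[w]$ and $R(1)\equiv\rho\pmod{32}$, cf. Proposition 2.4 and (1). The polynomial $\bigl(R(1+4T)-R(1)\bigr)/32$ belongs to $\mathbf Z_2[T]$ and is congruent to $T$ modulo $2$. Again by Hensel's lemma, $R(w)$ takes the value $\rho$. $\square$

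**4.3. End of the proof of the Basic Theorem.** Let $\gamma_4:=c_4(e)$ and $\gamma_6:=c_6(e)$. We have $\gamma_4\neq0$, as otherwise $\Delta(e)=\pm1$ and $\gamma_6^2=\mp1728$. Let $S$ be the set of prime divisors of $6\gamma_4$. Let $\mathcal V$ be the variety of pairs $(C_4,C_6)$ of forms of degrees $4k$ and $6k$ that have leading coefficients $\gamma_4$ and $\gamma_6$ and resultant $1728^{2k}\rho$.

We write $C_4=\gamma_4A$ and $C_6=QA+B$, with $\deg B<4k$. The coefficients of $Q$ other than the leading one are free. This identifies $\mathcal V$ with $\mathbf A^{2k}\times\mathcal U$, compatibly with $\mathbf Z_S$-valued points, where $\mathcal U$ is as in Section 3 for
$$m=4k\qquad\text{and}\qquad c=1728^{2k}\rho/\gamma_4^{6k}\in\mathbf Z_S.$$
By Proposition 3.1, $\mathcal V$ is smooth and geometrically irreducible, and $\mathcal V(\mathbf Z_S)$ is dense in $\prod_{p\in S}\mathcal V(\mathbf Q_p)$.

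For $i\in\{1,2,3\}$ we choose a form $a_i\in\mathbf Z[x]$ of degree $ik$, with leading coefficient $e_i$, that is $p$-adically close to $a_i^{(p)}$ for all $p\in S$. To a pair $(C_4,C_6)$ we attach
$$a_4:=\frac{b_2^2-24a_1a_3-C_4}{48},\qquad a_6:=\frac{-b_2^3+36b_2(a_1a_3+2a_4)-216a_3^2-C_6}{864}.\tag{7}$$
The family obtained in this way has $c_4=C_4$ and $c_6=C_6$, and its fibre at $\infty$ is $e$.

Let $\Omega\subset\prod_{p\in S}\mathcal V(\mathbf Q_p)$ be the open set on which the polynomials (7) are $p$-integral for every $p\in S$. If $a_1$, $a_2$, and $a_3$ are close enough to their local counterparts, then $\Omega$ contains the point defined by the families $a^{(p)}$ of Lemma 4.2. Thus $\Omega$ contains a point of $\mathcal V(\mathbf Z_S)$. For such a point the polynomials (7) have coefficients in $\mathbf Z_S$ that are integral at all $p\in S$, so they belong to $\mathbf Z[x]$. We have obtained a family over $\mathbf Z$ with fibre $e$ at $\infty$ and with $R=\rho$. Thus Theorem 1.2 (c) holds. $\square$

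## 5. Proof of the Main Theorem

We first translate morphisms to $\overline{\mathcal M}$ into Weierstrass families.

**5.1. Lemma.** *Let $k\ge1$. The morphisms $f:\mathbf P^1_{\mathbf Z}\to\overline{\mathcal M}$ with $f^*\omega\simeq\mathcal O(k)$ are those defined by the Weierstrass families $a$ of height $k$ over $\mathbf Z$ with $R(a)=\pm1$. Each of them is finite and flat of degree $24k$.*

*Proof:* A stable elliptic curve has Weierstrass equations locally on the base. Once its Hodge bundle is fixed, these are unique up to changes of coordinates $(r,s,t)$, where $r$, $s$, and $t$ are local sections of $\omega^2$, $\omega$, and $\omega^3$ (see [6]). As $H^1(\mathbf P^1_{\mathbf Z},\mathcal O(jk))=0$ for $j\in\{1,2,3\}$, every $f$ as in the lemma comes from a Weierstrass family of height $k$. By Theorem 1.2 (a), a Weierstrass family over $\mathbf Z$ has no cuspidal fibre if and only if $R(a)$ is divisible by no prime.

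The forms $c_4^3$ and $\Delta$ of degree $12k$ have no common zero on $\mathbf P^1_{\mathbf Z}$. Thus the composite of $f$ with the $j$-invariant is finite of degree $12k$. Hence $f$ is representable, proper, and quasi-finite, and therefore it is finite. It is flat, as its source and target are regular of the same dimension. Its degree is $24k$, as the generic elliptic curve has two automorphisms. $\square$

**5.2. End of the proof of the Main Theorem.** The class of $5$ modulo $32$ has order $8$, and $-1$ is not one of its powers. The class of $4$ modulo $9$ has order $3$, and $-1$ is not one of its powers. Thus $\rho\in\{\pm1\}$ satisfies (1) if and only if $\rho=1$ and $24$ divides $k$. Part (a) follows from this, from Lemma 5.1, and from Theorem 1.2 (b) and (c).

If $E$ is a semistable elliptic curve over $\mathbf Q$, then its global minimal Weierstrass equation $e$ has relatively prime $c_4(e)$ and $\Delta(e)$. Thus (b) follows from Theorem 1.2 (c) with $\rho=1$.

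By (a) and Lemma 5.1, every positive multiple of $24\cdot24=576$ is the degree of a finite flat cover of $\overline{\mathcal M}$ by $\mathbf P^1_{\mathbf Z}$. Conversely, let $Z$ be a non-empty scheme that is smooth over $\mathbf Z$ and finite and flat over $\overline{\mathcal M}$. Each connected component of $Z$ is a smooth, proper curve over $\mathbf Z$. It has geometrically connected fibres by Minkowski's theorem, and it has genus $0$ as there is no non-zero abelian scheme over $\mathbf Z$ (see [2] and [8]). As the Brauer and Picard groups of $\mathbf Z$ are trivial, it is isomorphic to $\mathbf P^1_{\mathbf Z}$.

The pull-back of $\omega$ to such a component has positive degree $k$, since the $j$-invariant is finite on it. By (a) and Lemma 5.1, the degree of the component over $\overline{\mathcal M}$ is divisible by $576$. Thus (c) holds. $\square$

**5.2.1. Remark.** Unlike the covers given by full level structures, a connected cover as in Theorem 1.3 (c) is never Galois over the $j$-line. Its degree over the $j$-line is at least $288$, while the finite subgroups of $\mathbf{PGL}_2(\mathbf Q)$ have order at most $12$.

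**5.3. Corollary.** *Let $k$ be a positive multiple of $24$. Let $\mathcal F_k$ be the set of Weierstrass families of height $k$ over $\mathbf Z$ that have no cuspidal fibres. Then the following two properties hold:*

**(a)** *for each $a\in\mathcal F_k$, each number field $K$, and each $x\in\mathbf P^1(K)$ with $\Delta(x)\ne0$, the fibre of $a$ at $x$ is semistable at every prime of $K$;*

**(b)** *the union of the $\mathbf{GL}_2(\mathbf C)$-orbits of the pairs $(c_4,c_6)$ attached to the elements of $\mathcal F_k$ is Zariski dense in the space of all pairs of complex binary forms of degrees $4k$ and $6k$. Thus $\mathcal F_k$ is Zariski dense in the moduli space of complex elliptic surfaces of height $k$ over $\mathbf P^1$ with a section.*

*Proof:* The point $x$ extends to a point of $\mathbf P^1_{\mathbf Z}$ with values in the ring of integers of $K$, and therefore it defines such a point of $\overline{\mathcal M}$. Thus (a) holds.

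For (b) we use Subsection 4.3 with $\rho=1$ and $e=(1,0,0,0,0)$, so that $(\gamma_4,\gamma_6)=(1,-1)$. The points of $\mathcal V(\mathbf Z_S)\cap\Omega$ come from $\mathcal F_k$, and they are dense in a non-empty open subset of $\mathcal V(\mathbf Q_2)$. As $\mathcal V$ is smooth and geometrically irreducible, they are Zariski dense in $\mathcal V_{\mathbf C}$.

It remains to check that the orbit of every complex pair $(C_4,C_6)$ with non-zero resultant meets $\mathcal V$. We move a zero of $C_4^3-C_6^2$ to $\infty$. The leading coefficients are then non-zero and the cube of the first is the square of the second, so a scalar matrix makes them $1$ and $-1$. Finally, rescaling the homogeneous coordinate that vanishes at $\infty$ by $\tau$ preserves the leading coefficients and multiplies the resultant by $\tau^{24k^2}$. For a suitable $\tau$ we get a point of $\mathcal V$. $\square$
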